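# Linearly Lindelöf function spaces and discretely Lindelöf linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let μ be singular of countable cofinality. We build in ZFC a zero-dimensional space X of cardinality μ, first countable at all points but one, such that C_p(X) is linearly Lindelöf but not Lindelöf. Moreover C_p(X)^ω is linearly Lindelöf, and each of its subsets of cardinality < μ has Lindelöf closure. We also build in ZFC a locally convex space L which is not Lindelöf, although every discrete subspace of L^ω has Lindelöf closure. So the Lindelöf property is not determined by the closures of discrete sets, even in a topological group and even if all countable powers are used.

## §0 Introduction

All spaces are Tychonoff. A space is *linearly Lindelöf* if every open cover which is a chain under inclusion has a countable subcover. It is *discretely Lindelöf* if the closure of every discrete subspace is Lindelöf. The second property implies the first (Arhangel'skii [Ar95]). We write l(T) for the Lindelöf number of T, and C_p(T) for the space of continuous real functions on T with the topology of pointwise convergence.

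Neither property implies the Lindelöf property, and much of the work on them asks in which classes of spaces they do. We deal with the following questions.

⊗₁ If C_p(T) is linearly Lindelöf, is it Lindelöf?

⊗₂ (a) Is every discretely Lindelöf topological group Lindelöf? Is this so at least for locally convex spaces?

  (b) If T², or even T^ω, is discretely Lindelöf, is T Lindelöf?

The relevant known examples are these.

⊠₁ (i) Miščenko [Mi62] found a linearly Lindelöf non-Lindelöf subspace of ∏_n(ω_n+1).

  (ii) There is an example which is a topological group (Buzyakova and Gryzlov, see [ArBu98]), and one which is locally compact (Kunen [Ku02]).

  (iii) From a good scale at ℵ_ω there is a normal example (Eisworth, Kojman [EiKo26]).

  (iv) In ZFC there is a discretely Lindelöf space which is not Lindelöf (Fernandes, Mezabarba, Rodrigues [FMR26]).

For function spaces we have the following.

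⊠₂ (i) If T is a Lindelöf Σ-space, then extent and Lindelöf number agree on all subspaces of C_p(T) (Baturov, see [Ar92]). So ⊗₁ has a positive answer for such T.

  (ii) If C_p(T) is Lindelöf, then T has countable tightness (Asanov, see [Ar92]).

  (iii) C_p(T) is Lindelöf for every first countable, countably compact subspace T of an ordinal. On the other hand, for some countably compact T the extent of C_p(T) is less than its Lindelöf number (Buzyakova [Bu04]).

We know of no earlier counterexample to ⊗₁ or ⊗₂, even a consistent one. We answer both negatively in ZFC. By 1.7 we have:

**0.1 Theorem.** Let μ > cf(μ) = ℵ₀. There is a zero-dimensional space X of cardinality μ, first countable at all points but one, such that:

(a) C_p(X) and C_p(X)^ω are linearly Lindelöf;

(b) every subset of C_p(X)^ω of cardinality < μ has Lindelöf closure;

(c) l(C_p(X)) = μ, and the tightness of X is μ.

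So Asanov's theorem also fails for linearly Lindelöf function spaces. The part of it which survives is 1.8. By 2.8 we have:

**0.2 Theorem.** Let μ > cf(μ) = ℵ₀. There is a real locally convex space L such that:

(a) L is not Lindelöf;

(b) every subspace of L^ω has Lindelöf number ≤ μ;

(c) every subset of L^ω of cardinality ≤ μ has Lindelöf closure.

In particular L^ω, and so every finite power of L, is discretely Lindelöf.

In §1, continuity at a single point plays the role of Miščenko's demand that only finitely many coordinates take the top value. Claim 1.4 is a version of Buzyakova's positive theorem in ⊠₂(iii), proved by the retraction method of Gul'ko and Sokolov (see [So93]). In §2 we start from the space of [FMR26]. Claims 2.4 and 2.5 extend Lemmas 3.1 and 3.2 of that paper to countable powers, and their proofs follow the proofs given there. We do not settle whether ⊠₁(iii) holds in ZFC.

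## §1 The function space

**1.1 Hypothesis.** ⟨κ_n : n < ω⟩ is an increasing sequence of regular uncountable cardinals with limit μ.

**1.2 Definition.** 1) For regular uncountable θ let W(θ) = {α < θ : cf(α) ≤ ℵ₀}, as a subspace of θ.

2) Let Y = ⋃_n {n} × W(κ_n) be the topological sum.

3) Let X = Y ∪ {∞}, where Y is open and a base at ∞ consists of the sets

U(m,f) = {∞} ∪ {(n,α) ∈ Y : n ≥ m and α > f(n)},

for m < ω and f ∈ ∏_n κ_n.

The summands of Y and the sets U(m,f) are clopen in X. So X is zero-dimensional and Hausdorff, |X| = μ, and X is first countable at each point of Y.

**1.3 Claim.** 1) Each continuous g : Y → ℝ is constant on a final segment of the n-th summand. Call this value e_n(g).

2) The extension of such a g by g(∞) = c is continuous iff lim_n e_n(g) = c.

3) The point ∞ is in the closure of Y, but not in the closure of any B ⊆ Y with |B| < μ.

*Proof.* 1) Suppose not. As cf(κ_n) > ℵ₀, there is ε > 0 such that g has oscillation > ε on every final segment. Choose α₀ < α₁ < … in W(κ_n) with |g(n,α_{2j}) − g(n,α_{2j+1})| > ε for all j. Then α = sup_j α_j belongs to W(κ_n), and g is discontinuous at (n,α).

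2) For n ≥ m, the function g takes the value e_n(g) somewhere on U(m,f). If f is large enough, it takes no other values on U(m,f) ∩ Y.

3) Every U(m,f) meets Y. Given B, choose m with |B| < κ_m. For n ≥ m let f(n) < κ_n bound {α : (n,α) ∈ B}. Then U(m,f) misses B. □₁.₃

**1.4 Claim.** Let θ_n (n < ω) be regular uncountable cardinals, repetitions allowed, and let T = ⋃_n {n} × W(θ_n) be the sum. Then C_p(T) × M is Lindelöf for every second countable M.

*Proof.* For a finite F ⊆ T and a function J from F to the open rational intervals, let

[F,J] = {k ∈ C_p(T) : k(y) ∈ J(y) for all y ∈ F}.

Fix a countable base of M. Let 𝒰 be a cover of C_p(T) × M by sets [F,J] × O with O in this base. For χ large enough, let N ≺ (H(χ), ∈) be countable and contain ⟨θ_n : n < ω⟩, M, the base and 𝒰. We show that 𝒰 ∩ N is a cover.

For (n,α) ∈ T put r(n,α) = (n, sup(N ∩ (α+1))).

(∗)₁ r is a continuous map from T to T, and it is the identity on N ∩ T.

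[Why? If α ∈ N, the supremum is α. If α ∉ N, then N ∩ α is countable, non-empty and without a last element, so its supremum has cofinality ℵ₀. Thus r maps into T.

On each summand r is non-decreasing. Let α ∈ W(θ_n) be a limit ordinal. The second coordinates of the values of r below (n,α) have supremum sup(N ∩ α). This equals sup(N ∩ (α+1)), because if α ∈ N then N ∩ α is cofinal in α, as cf(α) = ℵ₀. So r is continuous.]

Fix (g,t) ∈ C_p(T) × M and let h = g ∘ r. By (∗)₁ there is [F,J] × O ∈ 𝒰 containing (h,t).

(∗)₂ For each y ∈ F there is A_y ∈ N with y ∈ A_y ⊆ T and h[A_y] ⊆ J(y).

[Why? Let y = (n,α). If α ∈ N, take A_y = {y}. Otherwise let γ = sup(N ∩ α), and let β ≤ θ_n be the least ordinal of N above α. Then N ∩ β = N ∩ α and g(n,γ) = h(y) ∈ J(y).

By the continuity of g there is γ′ ∈ N ∩ γ such that g maps {n} × (W(θ_n) ∩ [γ′,γ]) into J(y). Let

A_y = {n} × (W(θ_n) ∩ [γ′,β)).

This set belongs to N and contains y, and r maps it into {n} × (W(θ_n) ∩ [γ′,γ]).]

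Let V = {k ∈ C_p(T) : k[A_y] ⊆ J(y) for all y ∈ F}. It is defined from the finitely many pairs (A_y, J(y)), all of which are in N. Hence V ∈ N. Also h ∈ V ⊆ [F,J] and O ∈ N. By elementarity there are F′, J′, O′ ∈ N with

V × O ⊆ [F′,J′] × O′ ∈ 𝒰.

So (h,t) belongs to this member of 𝒰 ∩ N. As F′ ⊆ N, the functions g and h agree on F′. Hence (g,t) belongs to it too. □₁.₄

**1.5 Main Claim.** Every subset of C_p(X)^ω of cardinality < μ has Lindelöf closure.

*Proof.* Such a set is included in S^ω for some S ⊆ C_p(X) with |S| < μ. Choose m with |S| < κ_m. By 1.3(1) and regularity, for each n ≥ m there is ξ_n ∈ W(κ_n) such that every g ∈ S is constant on

T_n = {(n,α) ∈ Y : α ≥ ξ_n}.

Let E = {g ∈ C_p(X) : g is constant on T_n for each n ≥ m}. It is closed and includes S, so it suffices to prove that E^ω is Lindelöf.

Let

M = {(s,c) ∈ ℝ^{ω∖m} × ℝ : lim_n s_n = c},

with the topology inherited from the product. It is second countable. Define Φ : E → C_p(Y) × M by

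Φ(g) = (g↾Y, ⟨g(n,ξ_n) : n ≥ m⟩, g(∞)).

For g ∈ E and n ≥ m we have g(n,ξ_n) = e_n(g↾Y). So by 1.3(2) the map Φ is well defined, and its range is exactly

{(k,s,c) ∈ C_p(Y) × M : k(y) = s_n whenever n ≥ m and y ∈ T_n}.

This range is closed. The coordinates of Φ are evaluations at points of X, and every evaluation occurs among them, so Φ is a homeomorphism onto its range.

Hence E^ω is homeomorphic to a closed subspace of C_p(Y)^ω × M^ω, that is, of C_p(Y × ω) × M^ω. This space is Lindelöf by 1.4. □₁.₅

**1.6 Claim.** l(C_p(X)) = l(C_p(X)^ω) = μ.

*Proof.* Both spaces have weight ≤ μ, as |X| = μ. For the other inequality it suffices to treat C_p(X).

The closed set {g : g(∞) = 1} is covered by the open sets G_y = {g : g(y) > 0} for y ∈ Y. Let B ⊆ Y have cardinality < μ. By 1.3(3), some U(m,f) misses B. Its characteristic function is continuous, has value 1 at ∞, and lies in no G_y with y ∈ B. □₁.₆

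**1.7 Conclusion.** Theorem 0.1 holds for X.

*Proof.* Clause (b) is 1.5. Clause (c) follows from 1.6 and 1.3(3).

For (a), suppose 𝒰 is an open cover of C_p(X)^ω which is a chain and has no countable subcover. Let ⟨U_α : α < θ⟩ be increasing and cofinal in 𝒰, with θ regular. Then θ is uncountable.

No member of 𝒰 is the whole space, so every subcover is cofinal in 𝒰. Thus θ ≤ μ by 1.6, and θ < μ because μ is singular.

Choose z_α ∉ U_α for α < θ. By 1.5, countably many of the U_α cover {z_α : α < θ}. Then a single U_β covers it, contradicting z_β ∉ U_β.

So C_p(X)^ω is linearly Lindelöf, and so is its continuous image C_p(X). □₁.₇

The role of μ in the example is forced.

**1.8 Observation.** Assume C_p(T) is linearly Lindelöf.

1) If t ∈ cl(A), the cardinal θ = |A| is infinite, and t is in the closure of no subset of A of cardinality < θ, then cf(θ) = ℵ₀.

2) If |T| < ℵ_ω, then C_p(T) is Lindelöf.

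*Proof.* 1) Let A = {a_α : α < θ}. For γ < θ let

U_γ = {g : g(t) ≠ 1, or g(a_α) > 0 for some α < γ}.

These sets form an increasing open cover. By complete regularity none of them is all of C_p(T). So a countable subcover has indices cofinal in θ.

2) The weight of C_p(T) is < ℵ_ω. Suppose some open cover has no countable subcover. Then it has a subcover of least cardinality ℵ_n, where 1 ≤ n < ω. Enumerate it in order type ω_n. The unions of the proper initial segments form an increasing open cover with no countable subcover, a contradiction. □₁.₈

## §2 Discrete subsets of powers and of linear spaces

We use Shelah's theorem [Sh:g, II, 1.5]. It says that for μ > cf(μ) = ℵ₀, the sequence ⟨κ_n : n < ω⟩ of 1.1 can be chosen so that ∏_n κ_n has a <\*-increasing, <\*-cofinal sequence of length μ⁺. Here <\* is eventual domination.

**2.1 Hypothesis.** In addition to 1.1, λ = μ⁺ and ⟨f_β : β < λ⟩ is such a sequence.

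**2.2 Definition** ([FMR26]). Let K = ∏_n (κ_n+1), with its compact product topology. For β < λ and m < ω let

B(β,m) = {x ∈ K : x(n) > f_β(n) for all n ≥ m},

H_β = {x ∈ K : x(n) ≤ f_β(n) for infinitely many n}.

Let Z = ⋃_{β<λ} H_β, with the topology generated by the topology inherited from K and the sets B(β,m) ∩ Z. Each H_β is considered as a subspace of Z.

**2.3 Observation.** 1) Z is zero-dimensional and Hausdorff. The sets H_β are closed and increase with β.

2) Z is not Lindelöf.

3) H₀ has a countably infinite closed discrete subset. Hence ω^ω × H_β^ω embeds as a closed subspace of H_β^ω, and ω^ω × Z^ω embeds as a closed subspace of Z^ω.

*Proof.* 1) Each B(β,m) is closed in K, and H_β = Z ∖ ⋃_m B(β,m). The H_β increase because the f_β do.

2) The open sets {x : x(n) ≤ ξ}, for n < ω and ξ < κ_n, cover Z. Any countably many of them miss some x ∈ ∏_n κ_n. Such an x is in Z, since the f_β are cofinal.

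3) Let y_k(n) be κ_n for n < k and 0 for n ≥ k. The y_k are in H₀. In K they converge to ⟨κ_n : n < ω⟩, which is not in Z. □₂.₃

**2.4 Claim.** H_δ^ω is Lindelöf for every δ < λ.

*Proof.* Suppose the open cover 𝒰 has no countable subcover. Let I be the σ-ideal of subsets of H_δ^ω covered by countably many members of 𝒰. Write points of K^ω as z = ⟨z_i : i < ω⟩. For A ⊆ H_δ^ω let

A[i,β,n] = {z ∈ A : z_i(n) ≤ f_β(n)}.

For A ∉ I and i < ω, let b_i(A) be the least β such that A[i,β,n] ∉ I for infinitely many n. Since A = ⋃_{n≥m} A[i,δ,n] for every m, it exists and is ≤ δ. If A′ ⊆ A and A′ ∉ I, then b_i(A′) ≥ b_i(A).

Let 𝒜 be the least family which contains H_δ^ω and which, together with A, contains every A[i,b_i(A),n] not in I. It is countable. So the closure Θ of {b_i(A) : A ∈ 𝒜, i < ω} in δ+1 is countable. Let ⟨(i_j,ζ_j) : j < ω⟩ list ω × Θ, each pair infinitely often.

Starting from A₀ = H_δ^ω, choose n_j ≥ j and A_{j+1} ∈ 𝒜 as follows, where b = b_{i_j}(A_j):

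(a) A_{j+1} = A_j[i_j,b,n_j] ∉ I;

(b) if b ≤ ζ_j, then f_b(n_j) ≤ f_{ζ_j}(n_j).

This is possible because (a) holds for infinitely many values of n_j and (b) for all but finitely many. Let ρ_i = sup_j b_i(A_j), so ρ_i ∈ Θ.

(∗)₁ There is z ∈ K^ω such that A_j ∩ O ∉ I for every j and every neighbourhood O of z in K^ω.

[Why? Otherwise, by compactness, finitely many open sets O cover K^ω, each with A_j ∩ O ∈ I for some j. As the A_j decrease, some A_j would be in I.]

(∗)₂ z_i ∈ H_{ρ_i} for each i. In particular z ∈ H_δ^ω.

[Why? Take any of the infinitely many j with (i_j,ζ_j) = (i,ρ_i). By (∗)₁, z is in the closure of A_{j+1} in K^ω. So (a) and (b) give z_i(n_j) ≤ f_{ρ_i}(n_j).]

Choose U ∈ 𝒰 containing z. It includes a neighbourhood of z of the form

O ∩ {w ∈ H_δ^ω : w_{i(l)} ∈ B(β_l,k_l) for all l < q},

where O is open in K^ω. By (∗)₂ we have β_l < ρ_{i(l)}. So there is j with β_l < b_{i(l)}(A_j) for all l < q. By the minimality in the definition of b_{i(l)}, there is m such that A_j[i(l),β_l,n] ∈ I whenever l < q and n ≥ m. Let

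O′ = {w ∈ O : w_{i(l)}(n) > f_{β_l}(n) whenever l < q and k_l ≤ n < m}.

This is a neighbourhood of z in K^ω, and

A_j ∩ O′ ⊆ U ∪ ⋃{A_j[i(l),β_l,n] : l < q, n ≥ m} ∈ I.

This contradicts (∗)₁. □₂.₄

**2.5 Claim.** Every subspace of Z^ω has Lindelöf number ≤ μ.

*Proof.* Otherwise we can choose points z^α and basic open sets N_α, for α < λ, such that

(∗) z^α ∈ N_α, and z^{α′} ∉ N_α whenever α < α′.

As K^ω has a base of cardinality μ, after thinning out we may assume that

N_α = O ∩ {w ∈ Z^ω : w_{i(l)} ∈ B(β(α,l),k_l) for all l < q},

where O, q, i(l) and k_l do not depend on α. We may also assume that each map α ↦ β(α,l) is constant or strictly increasing. Let u be the set of l < q for which it is strictly increasing.

For m ≥ 1, call ⟨z^α_{i(l)}↾m : l ∈ u⟩ the *m-trace* of α. Let R_m be the set of those α which are least with their m-trace. Then |R_m| ≤ κ_{m−1}. Hence the formula

g(n) = sup{f_{β(α,l)}(n) : l ∈ u, and α ∈ R_m for some m with 1 ≤ m ≤ n}

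defines a member g of ∏_n κ_n.

Choose α′ < λ above all members of ⋃_m R_m, and so large that g <\* f_{β(α′,l)} for all l ∈ u. As z^{α′} ∈ N_{α′}, there is m ≥ 1 such that

z^{α′}_{i(l)}(n) > g(n) for all l ∈ u and n ≥ m.

Let α ∈ R_m have the same m-trace as α′, so α < α′. We check that z^{α′} ∈ N_α, contradicting (∗). Membership in O and the demands for l ∉ u are the same for N_α and N_{α′}. So let l ∈ u and n ≥ k_l.

- If n < m, then z^{α′}_{i(l)}(n) = z^α_{i(l)}(n) > f_{β(α,l)}(n).
- If n ≥ m, then z^{α′}_{i(l)}(n) > g(n) ≥ f_{β(α,l)}(n). □₂.₅

**2.6 Definition.** Identify each z ∈ Z with evaluation at z. This makes Z a subspace of the locally convex space ℝ^{C(Z)}. Let L be the linear span of Z, and let L_β be the linear span of H_β.

**2.7 Claim.** 1) Z and each L_β are closed in L.

2) There is a continuous map from ω^ω × Z^ω onto L^ω which, for every β, maps ω^ω × H_β^ω onto L_β^ω.

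*Proof.* 1) Write φ ∈ L as Σ_{i<k} a_i z_i, with the z_i distinct and the a_i non-zero.

If some z_i ∉ H_β, there is g ∈ C(Z) which is 1 at z_i and vanishes on H_β and at the other z_j. Then φ(g) ≠ 0. Thus L_β is the set of φ ∈ L which annihilate every g vanishing on H_β, and this set is closed.

Now suppose that φ(1) = 1 and φ(gh) = φ(g)φ(h) for all g, h ∈ C(Z). If k ≥ 2, choose g and h whose restrictions to {z_i : i < k} are the characteristic functions of {z₀} and {z₁}. Then 0 = φ(gh) = a₀a₁, which is impossible. So k = 1 and a₀ = 1, that is, φ ∈ Z. Every point of Z satisfies these equations, and they define a closed set.

2) The map (k,a,z) ↦ Σ_{i<k} a_i z_i is continuous from ω × ℝ^ω × Z^ω onto L. It maps ω × ℝ^ω × H_β^ω onto L_β. Take its countable power, and recall that the Polish space (ω × ℝ^ω)^ω is a continuous image of ω^ω. □₂.₇

**2.8 Conclusion.** Theorem 0.2 holds for L.

*Proof.* Clause (a) follows from 2.3(2) and 2.7(1).

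By 2.3(3) and 2.5, every subspace of ω^ω × Z^ω has Lindelöf number ≤ μ. This property passes to continuous images, so 2.7(2) gives (b).

The space L is the increasing union of the L_β for β < μ⁺. So a subset of L^ω of cardinality ≤ μ is included in some L_β^ω. This set is closed by 2.7(1), and Lindelöf by 2.3(3), 2.4 and 2.7(2). This proves (c).

Finally, by (b) a discrete subspace of L^ω has cardinality ≤ μ, so by (c) its closure is Lindelöf. Each finite power of L is homeomorphic to a closed subspace of L^ω, so it too is discretely Lindelöf. □₂.₈
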